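# The log-rank conjecture for k-listable matrices: a proof by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer and Sudan proved that the log-rank conjecture is equivalent to its extension to real matrices with at most $k$ distinct entries in each column. We give a short proof: label half of the values in each column 0 and the rest 1, pass to a monochromatic rectangle, and repeat. The proof needs no normalization and no case analysis. It also improves the dependence on $k$ in the exponent from exponential to polynomial, so the equivalence extends to $k$ polylogarithmic in the rank bound. This range is best possible.

## 1. Background and results

Logarithms are to base 2, ranks are over $\mathbb R$, and $d\ge1$ and $k\ge 2$ are integers. The *density* of a submatrix $S\times T$ of an $n\times m$ matrix is $|S||T|/(nm)$. A real matrix is *$k$-listable* if each column contains at most $k$ distinct values. The values may differ from column to column. Thus a matrix is 1-listable if each of its columns is constant.

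The log-rank conjecture of Lovász and Saks [LS] says that a 0/1 matrix of rank $r$ has deterministic communication complexity at most $\operatorname{polylog}(r)$. Nisan and Wigderson [NW] showed that it is equivalent to the following statement.

> **(B)** There are constants $C,c\in\mathbb N$ such that, for all $r\ge1$, every 0/1 matrix of rank at most $r$ has a constant submatrix of density at least $2^{-C(1+\log r)^c}$.

The main theorem of Singer and Sudan [SS, Theorem 2.9] is that (B) implies the following statement for every $k$.

> **(L$_k$)** There is a polynomial $p_k$ such that every $k$-listable matrix of rank at most $d$ has a 1-listable submatrix of density at least $2^{-p_k(\log d)}$.

They also phrase both statements in terms of points and hyperplanes. Section 3 gives that translation and the easy converse.

### The previous proof

The only earlier proof that I know is the original one. It first proves a rank bound for entrywise polynomials, and then proceeds by induction on $k$:

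1. Distinguish cases according to whether half of the columns are constant. If not, discard the constant columns.
2. Shift and rescale each remaining column so that it contains both 0 and 1.
3. Apply $z\mapsto z(z-1)$ to all entries. This merges two values and roughly squares the rank bound.
4. Apply the case $k-1$ to the new matrix.
5. Pull the resulting submatrix back through the quadratic. It is now 2-listable, so apply the case $k=2$.

This uses (B) $k-1$ times, with rank bounds as large as about $d^{2^{k-2}}$. The resulting exponent $p_k$ grows exponentially with $k$.

Later work has addressed related questions. Hambardzumyan, Lovett and Shirley [HLS] proved that a set-system conjecture from [SS] is also equivalent to the log-rank conjecture. The best unconditional density for 0/1 matrices is $2^{-O(\sqrt r)}$, due to Sudakov and Tomon [ST], improving on Lovett [Lov]. Hunter, Milojević, Sudakov and Tomon [HMST] obtained $2^{-O(t\sqrt r)}$ for matrices with entries in $\{0,\dots,t\}$.

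### What is new

**Theorem 1.** *Let $D=(d+1)^{k-1}$ and $\delta>0$. Suppose that every 0/1 matrix of rank at most $D$ has a constant submatrix of density at least $\delta$. Then every $k$-listable matrix of rank at most $d$ has a 1-listable submatrix of density at least $\delta^{\lceil\log k\rceil}$.*

Since $1+\log D\le k(1+\log d)$, this gives the Singer–Sudan theorem with an explicit bound.

**Corollary 2.** *If* (B) *holds with constants $C,c$, then* (L$_k$) *holds for every $k$, with*
$$p_k(x)=C\,\lceil\log k\rceil\,k^c\,(1+x)^c .$$

The principle that low-degree polynomials keep the rank small is folklore; see [Alon] and [SS, Lemma 2.8]. The simplification comes from using a *different polynomial in each column*, which costs nothing in the rank bound. Interpolation then produces a 0/1 matrix directly. There is nothing to discard, normalize or pull back. We only ever pass to submatrices of the original matrix, so the losses in rank do not compound.

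Section 2 is the whole proof, and it uses no cited result. Section 4 contains two supplements on which the main proof does not depend. One is an unconditional bound for $k$-listable matrices. The other is a one-paragraph proof of a stronger form of the incidence bound in [SS].

## 2. Proof of Theorem 1

Let $M$ be $k$-listable, with $n$ rows and rank at most $d$. In each column, label the distinct values 0 or 1, giving each label to at most $\lceil k/2\rceil$ of them. Let $B$ be the 0/1 matrix obtained by replacing each entry with its label.

Write $M_{ij}=\langle u_i,v_j\rangle$ with $u_i,v_j\in\mathbb R^d$. By interpolation on the at most $k$ values of column $j$, there is a polynomial $f_j$ of degree at most $k-1$ such that
$$B_{ij}=f_j(\langle u_i,v_j\rangle)\qquad\text{for all } i.$$
So each column of $B$ lists the values at $u_1,\dots,u_n$ of a polynomial of degree at most $k-1$ in $d$ variables. Such polynomials are spanned by the products of $k-1$ factors from $\{1,x_1,\dots,x_d\}$. Hence $\operatorname{rank}B\le (d+1)^{k-1}=D$.

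By hypothesis, $B$ is constant on a submatrix of density at least $\delta$. The corresponding submatrix of $M$ is $\lceil k/2\rceil$-listable and still has rank at most $d$. Repeat the argument on it. After $\lceil\log k\rceil$ rounds in total, we have a 1-listable submatrix of density at least $\delta^{\lceil\log k\rceil}$. ∎

## 3. The geometric form and the range of $k$

Let $\mathcal P$ be a set of $n$ points and $\mathcal H$ a set of $m$ hyperplanes in $\mathbb R^d$. Write $\operatorname{rs}(\mathcal P,\mathcal H)$ for the largest number of edges in a complete bipartite subgraph of their incidence graph. A *parallel $k$-partition* divides $\mathcal H$ into blocks of at most $k$ parallel hyperplanes, so that each block covers $\mathcal P$. Consider the following statements.

> **(G$_k$)** Every configuration with a parallel $k$-partition satisfies $\operatorname{rs}(\mathcal P,\mathcal H)\ge nm\,2^{-\operatorname{polylog}(d)}$.
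>
> **(G$_{01}$)** The same bound holds for parallel 2-partitions whose hyperplanes have equations $\langle x,a\rangle=0$ or $\langle x,a\rangle=1$, where $a$ is the normal vector of the block.

These are Conjectures 2.6 and 2.4 of [SS]. The second is credited there to Golovnev, Meka, Sudan and Velusamy. For completeness we verify the dictionary of [SS] between matrices and configurations.

**Corollary 3.** *For each fixed $k\ge2$, the statements* (B), (L$_k$), (G$_k$) *and* (G$_{01}$) *are equivalent. Hence, by* [NW], *each is equivalent to the log-rank conjecture.*

*Proof.* (B) ⇒ (L$_k$) is Corollary 2.

(L$_k$) ⇒ (G$_k$). Let $a_1,\dots,a_\ell$ be the normals of the blocks, so $\ell\ge m/k$. The matrix $(\langle p,a_j\rangle)_{p\in\mathcal P,\,j\le\ell}$ is $k$-listable and has rank at most $d$. If $S\times T$ is a 1-listable submatrix, then each block in $T$ has a hyperplane containing all of $S$. Thus $\operatorname{rs}(\mathcal P,\mathcal H)\ge 2^{-p_k(\log d)}nm/k$.

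(G$_k$) ⇒ (G$_{01}$) holds because the latter is a special case.

(G$_{01}$) ⇒ (B). Write a 0/1 matrix of rank at most $r$ as $(\langle u_i,v_j\rangle)$ with $u_i,v_j\in\mathbb R^r$. In $\mathbb R^{r+3}$ take the points $(u_i,i,0,0)$. For each $j$, take the two hyperplanes with normal $(v_j,0,1,j)$ and offsets 0 and 1. The extra coordinates serve only to make the points distinct and the normals nonzero and pairwise nonparallel.

A complete bipartite subgraph with $e>0$ edges uses at most one hyperplane from each pair. At least half of its hyperplanes have the same offset. These give a constant submatrix with at least $e/2$ entries. ∎

**The range of $k$ is optimal.** Under (B), Corollary 2 gives density $2^{-\operatorname{polylog}(d)}$ whenever $k\le\operatorname{polylog}(d)$. A standard example (see [SS, §5.2]) shows that no larger range is possible.

Let $t=\min(k-1,d)$, and consider the matrix of real inner products on $\{0,1\}^t\times\{0,1\}^t$. It is $k$-listable and has rank at most $d$. If $S\times T$ is 1-listable, then over $\mathbb F_2$ the set $S$ lies in a coset of $(\operatorname{span}T)^\perp$. So $|S||T|\le2^t$, and the density is at most $2^{-t}$.

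**A variant without iteration.** If one assumes the log-rank conjecture in its communication form, a single application proves (G$_k$). Suppose a block has normal $a$ and set of offsets $L$. On $\mathcal P$, the indicator of its hyperplane with offset $b$ is
$$\prod_{b'\in L\setminus\{b\}}\frac{\langle x,a\rangle-b'}{b-b'} .$$
As in Section 2, the incidence matrix therefore has rank at most $D$. It has at least $nm/k$ ones, and a protocol partitions them into $2^{\operatorname{polylog}(D)}$ all-one submatrices. The largest of these gives (G$_k$).

## 4. Two supplements

### 4.1 An unconditional bound

Singer and Sudan observed that, already for $k=3$, combining their reduction with Lovett's theorem does not beat the general bound $2^{-O(d)}$. The rank estimate in Section 2 holds for *every* labelling of the values, and a suitable labelling removes this obstacle. I am not aware of an earlier statement of the following bound for arbitrary real entries.

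**Theorem 4.** *Every $k$-listable matrix of rank at most $d$ has a 1-listable submatrix of density at least $2^{-O(k^3\sqrt d\,\log(d+1))}$.*

Once the labelling is chosen, we follow Rothvoß's proof [Rot] of Lovett's theorem, with the final cleaning step of Gavinsky and Lovett [GL]. We use two standard facts.

* **Factorization** [LMSS, Lemma 4.2]. A real matrix $N$ can be written as $N_{ij}=\langle y_i,z_j\rangle$ with $\|y_i\|_2\|z_j\|_2\le\sqrt{\operatorname{rank}N}\,\max_{a,b}|N_{ab}|$ for all $i,j$.
* **Sheppard's formula.** If the angle between $y$ and $z$ has cosine $\alpha$, and $g$ is a standard Gaussian vector, then $\Pr[\langle g,y\rangle\ge0\text{ and }\langle g,z\rangle\ge0]=\frac14+\frac{\arcsin\alpha}{2\pi}$.

*Proof.* Let $M$ be the given $n\times m$ matrix. In each nonconstant column $j$, take the widest gap between consecutive values. Let it have midpoint $t_j$ and width $w_j$, and put $N_{ij}=2(M_{ij}-t_j)/w_j$. In constant columns put $N_{ij}=1$. Then
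$$1\le|N_{ij}|\le2k,\qquad \operatorname{rank}N\le d+1.$$
Replacing $N$ by $-N$ if necessary, assume that at least half of its entries are positive.

Let $B$ be the indicator matrix of the negative entries of $N$. It arises by labelling the values in each column of $M$, so $\operatorname{rank}B\le D=(d+1)^{k-1}$ by Section 2. On any zero submatrix of $B$, the matrix $M$ is $(k-1)$-listable. We now find a large such submatrix.

Factor $N$ as above. The cosine between $y_i$ and $z_j$ has the sign of $N_{ij}$ and absolute value at least $\theta=1/(2k\sqrt{d+1})$. Draw $s=\lceil(2/\theta)\ln(8D)\rceil$ independent standard Gaussian vectors. Keep the rows and columns whose vectors have nonnegative inner product with all of them. A positive entry survives with probability at least $4^{-s}$. A negative entry survives with probability at most
$$4^{-s}(1-\theta/2)^s\le4^{-s}/(8D).$$
If $X_+$ and $X_-$ count the surviving entries of each sign, then
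$$\mathbb E[X_+-4DX_-]\ge4^{-s-1}nm.$$
So some submatrix $R$ of $B$ has density at least $4^{-s-1}$, and at most a $1/(4D)$ fraction of its entries are ones.

Keep the rows of $R$ in which the fraction of ones is at most $1/(2D)$. These are at least half of the rows. Choose at most $D$ of them that span the rest, and delete every column in which a chosen row has a one. At most half of the columns are deleted, and what remains is zero. Its density in $B$ is at least
$$4^{-s-2}=2^{-O(k^2\sqrt d\,\log(d+1))}.$$
Applying this step $k-1$ times proves the theorem. ∎

### 4.2 The general incidence bound

For configurations with at least $\varepsilon nm$ incidences and no further structure, Singer and Sudan [SS, Theorem 1.7] proved $\operatorname{rs}\ge\Omega(\varepsilon^{2d}nm/d)$, provided $\varepsilon^dn>2$. Milojević, Sudakov and Tomon [MST] proved $\operatorname{rs}\ge2^{-O(d)}\varepsilon^{d-1}nm$ over any field, provided $\varepsilon$ is not too small in terms of $n$ and $m$.

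We keep the idea from [SS] of intersecting hyperplanes, but replace the probabilistic estimates with one double count. The result strengthens the bound of [SS] and needs no assumption on $n$. For small $\varepsilon$, the bound of [MST] remains better where it applies.

**Theorem 5.** *Over any field, a set $\mathcal P$ of $n$ points and a set $\mathcal H$ of $m$ hyperplanes in dimension $d$ with at least $\varepsilon nm$ incidences satisfy*
$$\operatorname{rs}(\mathcal P,\mathcal H)\ge\varepsilon^{d+1}nm/d.$$

*Proof.* Count the tuples $(p,h_0,\dots,h_d)\in\mathcal P\times\mathcal H^{d+1}$ in which $p$ lies on every $h_i$. By convexity there are at least $n(\varepsilon m)^{d+1}$ of them. In each tuple, some $h_i$ with $1\le i\le d$ contains the flat $F=h_0\cap\dots\cap h_{i-1}$. Otherwise the dimension of these nonempty intersections would drop $d$ times, starting from $d-1$. There are $dm^d$ ways to choose $i$ and the hyperplanes other than $h_i$, and this choice determines $F$. The pairs $(p,h_i)$ with $p\in F\subseteq h_i$ are the edges of a complete bipartite subgraph. Hence $n(\varepsilon m)^{d+1}\le dm^d\operatorname{rs}(\mathcal P,\mathcal H)$. ∎
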